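\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Wb}{\overline W}
\newcommand{\kp}{\kappa_{\rm p}}
\newcommand{\ka}{\kappa_{\rm a}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1:}}

\title{Fair Dynamic Rationing for Every Power Mean,\\ from the Mean Demand Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner rations a divisible good among $n$ agents whose demands arrive one at a time and may be arbitrarily correlated. Manshadi, Niazadeh, and Rodilitz found the best possible guarantee on the expected minimum fill rate. They attained it with a policy, PPA, that forecasts the remaining demand after every arrival, and they asked for tight bounds under weighted power mean welfare. We determine the optimal guarantee for every fairness parameter $\alpha\in[0,\infty]$, every $n$, and every level of scarcity. It is attained by an explicit policy that knows only the mean of total demand. For finite $\alpha$ and $n\ge2$, it strictly exceeds the guarantee of PPA. For Nash welfare with scarce supply and many agents, the improvement is from $0.5$ to $0.838$. We also settle whether the optimal ex-post and ex-ante guarantees can always be attained together: they can if and only if $\alpha=\infty$. In that case the mean and $O(\varepsilon^{-2}\log n)$ sampled demand sequences suffice to come within $\varepsilon$ of both.
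\end{abstract}

\section{Introduction}

A relief agency with a fixed stock must answer each community's request before it knows how many more will come. An epidemic or a storm may fade after the first few requests, or it may spread. Generous early shipments can leave later communities with nothing, while cautious ones can leave supplies unused. The agency must decide how heavily to weigh its worst-served recipient, and it must usually do so without a reliable model of how today's request predicts tomorrow's.

Manshadi, Niazadeh, and Rodilitz \cite{MNR} gave a sharp analysis of this problem for a planner who maximizes the minimum fill rate and can compute the conditional expectation of future demand after any history. We remove both restrictions.

\subsection{Overview of Contributions}

Let $\mu$ be the ratio of expected total demand to supply. The main result of \cite{MNR} is that \emph{projected proportional allocation} (PPA) attains the optimal ex-post guarantee $\kp(\mu,n)$ and the optimal ex-ante guarantee $\ka(\mu)$. For the weighted power mean of the fill rates with parameter $\alpha$, that paper proves the same lower bound $\kp$ and leaves the tight bound open. The minimum fill rate is the case $\alpha=\infty$. We obtain the following.
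\begin{enumerate}
\item[(i)] We find the optimal ex-post guarantee for all $\alpha$, $n$, and $\mu$, and a policy that attains it using no distributional information except $\mu$.
\item[(ii)] We show that the guarantee of PPA is exactly $\kp$ for every $\alpha$, so a different policy is necessary.
\item[(iii)] We characterize the optimal guarantee when more is known about total demand.
\item[(iv)] We show that ex-post and ex-ante optimality are always compatible only for $\alpha=\infty$, and that there unconditional samples can replace conditional forecasts.
\end{enumerate}

\head{Determining the optimal guarantee}
The answer depends on $\alpha$ and $n$ through one constant $I=I_{\alpha,n}\in[\frac14,\frac12)$, defined in \eqref{eq:I}. With supply normalized to one, the best expected welfare that can be guaranteed is
\[
\max_{0\le c\le1}\ (c-Ic^2\mu)
\]
(Theorems \ref{thm:upper} and \ref{thm:lower}). For example, $I_{2,n}=\frac13\bigl(1-(n+1)^{-2}\bigr)$. The value $I_{\infty,n}=\frac{n}{2(n+1)}$ recovers $\kp$.

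\head{Achieving it without forecasts}
Our \emph{tapered allocation} policy lowers the fill rate along a fixed curve as demand accumulates. It obtains welfare at least $c-Ic^2D$ on \emph{every} demand sequence with total $D$. The upper bound, in contrast, applies to planners who know the entire joint distribution. Hence nothing beyond $\mu$ is of any use in the worst case. This strengthens the ex-post theorem of \cite{MNR} even for the minimum fill rate. Policies of the same kind remain optimal when the planner knows a finitely supported distribution for total demand, or a convex family of them (Theorem \ref{thm:law}).

\head{Combining ex-post and ex-ante fairness}
The full analogue of the theorem of \cite{MNR} would provide, for each $\alpha$, one policy that is optimal in both senses. We disprove this for every finite $\alpha$ (Theorem \ref{thm:nobobw}). For $\alpha=\infty$, the mean alone cannot deliver both guarantees, but the mean and a few samples deliver both up to a small error (Theorem \ref{thm:samples}).

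\subsection{Related Work}

\head{Fairness in dynamic rationing}
The closest work is \cite{MNR}. We use its model, and our hard instances generalize its instances in which demand stops at a random time. The minimum fill rate objective goes back to Lien, Iravani, and Smilowitz \cite{LIS}. Gao, Iravani, and Sinclair \cite{GIS} describe optimal allocation and routing policies for independent demands. Other work studies distance from an offline fair allocation \cite{SJBY}, ex-ante service through contention resolution \cite{MMS}, and indivisible units \cite{AJSWW}. To our knowledge, the bound $\kp$ was the best known for power mean welfare in the correlated model.

\head{Fair prophet inequalities}
D\"utting, Feldman, and Molina \cite{DFM} and Halpern, Manohara, and Psomas \cite{HMP} study unweighted power means of utilities with independent values, relative to an offline benchmark. In particular, \cite{DFM} shows that the ex-post competitive ratio is $1/n$ for $\alpha>1$. Like \cite{MNR}, we bound the welfare itself, and we weight agents by demand. Neither set of results implies the other.

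\head{Techniques}
Deriving an inequality in expectation from an inequality on every path is familiar from martingale theory \cite{ABPST} and from robust pricing under moment conditions \cite{CFKMMM}. Spending just enough to be safe if the input stops now is the threat-based principle of one-way trading \cite{EFKT}. The construction in Theorem \ref{thm:law} is a form of ironing \cite{Myerson}. Theorem \ref{thm:samples} combines the potential function of \cite{MNR} with a weighted scalarization, as in \cite{HK,DFM}, and with multiplicative weights \cite{FS}.

\section{Model and Preliminaries}

\head{Problem setup}
The planner has one unit of supply. On seeing the demand $d_i\ge0$ of agent $i\in[n]$, it irrevocably allocates $x_i\in[0,d_i]$, subject to $\sum_i x_i\le1$. The fill rate is $r_i=x_i/d_i$, with $r_i=1$ if $d_i=0$. Write $D_i=d_1+\dots+d_i$, $D_0=0$, and $D=D_n$. Demands follow an arbitrary joint distribution $\F$ with $\mu=\E D\in(0,\infty)$. Policies may randomize, and we call a policy \emph{informed} if it may depend on $\F$. An instance with fewer than $n$ agents is padded with agents of zero demand.

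\head{Objectives and fairness guarantees}
For $\alpha<\infty$, let $u(z)=z^{1-\alpha}/(1-\alpha)$, or $u(z)=\log z$ if $\alpha=1$. Welfare is the demand-weighted power mean
\[
U_\alpha(r)=u^{-1}\Bigl(\sum_{i:\,d_i>0}\frac{d_i}{D}\,u(r_i)\Bigr),\qquad U_\infty(r)=\min_{i:\,d_i>0} r_i .
\]
We set $U_\alpha=1$ if $D=0$, and $u^{-1}(-\infty)=0$. The cases $\alpha=0,1,2$ are utilitarian, Nash, and harmonic welfare. For $D>0$, the function $U_\alpha$ is continuous, concave, nondecreasing, and homogeneous of degree one in $r$. It is nonincreasing in $\alpha$.

Following \cite{MNR}, let $\Wb=\min\{1,1/\mu\}$. The \emph{ex-post guarantee} of a policy is the infimum of $\E U_\alpha/\Wb$ over all $\F$ with $n$ agents and mean $\mu$. Its \emph{ex-ante guarantee} is the infimum of $\min_i\E r_i/\Wb$.

\head{Profiles}
We picture agent $i$ as occupying the interval $(D_{i-1},D_i]$.

\begin{definition}[Profile and Load]
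A \emph{profile} is a nonincreasing, left-continuous function $\varphi:(0,\infty)\to[0,1]$. For $0\le a<b$, its mean on $(a,b]$ is
\[
M_\varphi(a,b)=u^{-1}\Bigl(\frac1{b-a}\int_a^b u(\varphi(t))\,dt\Bigr),
\]
or $\varphi(b)$ if $\alpha=\infty$. Put $\psi_\varphi(a,b)=(b-a)M_\varphi(a,b)$ and $\psi_\varphi(a,a)=0$. The \emph{load} of $\varphi$ is
\[
L_n(\varphi)=\sup_{0=t_0\le t_1\le\dots\le t_n}\ \sum_{i=1}^n\psi_\varphi(t_{i-1},t_i).
\]
The \emph{profile policy} gives each agent with $d_i>0$ the fill rate $M_\varphi(D_{i-1},D_i)$.
\end{definition}

The profile policy is feasible on all demand sequences if and only if $L_n(\varphi)\le1$. We use four elementary facts.
\begin{enumerate}
\item[(P1)] Under the profile policy, the welfare of the first $k$ agents is $M_\varphi(0,D_k)$, since the integrals of $u(\varphi)$ add up. We set $M_\varphi(0,0)=1$.
\item[(P2)] We have $\psi_\varphi(a,b)\le\int_a^b\varphi$, and splitting an interval does not decrease the sum of the $\psi_\varphi$. Both hold because a power mean of order $1-\alpha\le1$ is at most the arithmetic mean.
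\item[(P3)] The profile $t\mapsto c\,\varphi(\lambda t)$ has load $(c/\lambda)L_n(\varphi)$.
\item[(P4)] If $\varphi=0$ on $(T,\infty)$, replacing each $t_i$ by $\min\{t_i,T\}$ does not decrease the sum. Indeed, for $b>T$ the term $\psi_\varphi(a,b)$ is zero if $\alpha\ge1$, and is a constant multiple of $(b-a)^{-\alpha/(1-\alpha)}$ if $\alpha<1$.
\end{enumerate}

One profile governs the whole problem. Let $T=1/(2-\alpha)$ for $\alpha<1$ and $T=1$ otherwise. For $0\le t<T$, put $y=t/(1-t)$ and
\begin{equation}\label{eq:g}
g(t)=(1-t)z,\qquad z=\bigl(1+(\alpha-1)y\bigr)^{1/(1-\alpha)},
\end{equation}
with $z=e^{-y}$ for $\alpha=1$ and $z=1$ for $\alpha=\infty$. Put $g(t)=0$ for $t\ge T$. For $\alpha=0,2,\infty$ this gives $g=1-2t$, $(1-t)^2$, and $1-t$ on $[0,T]$.

\begin{lemma}[Reference Profile]\label{lem:g}
The function $g$ decreases continuously and strictly from $1$ to $0$ on $[0,T]$. Moreover $M_g(0,t)\ge1-t$ for all $t\ge0$, with equality for $t\le T$.
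\end{lemma}
\begin{proof}
The case $\alpha=\infty$ is clear. Otherwise $dz/dy=-z^\alpha<0$, and $z\to0$ as $t\to T$, which gives the first claim. On $[0,T)$, differentiation gives
\[
\frac{d}{dt}\bigl[t\,u(1-t)\bigr]=u(1-t)-t(1-t)^{-\alpha}=u(g(t)).
\]
Hence $M_g(0,t)=1-t$ for $t\le T$. The inequality is trivial for $t\ge1$. If $T<t<1$, then $\alpha<1$ and $\int_0^t u(g)=T\,u(1-T)$, which is the maximum of $s\,u(1-s)$ on $[0,1]$.
\end{proof}

Define
\begin{equation}\label{eq:I}
I=I_{\alpha,n}=L_n(g),\qquad I_{\alpha,\infty}=\int_0^Tg(t)\,dt .
\end{equation}
The function $\psi_g$ is continuous on $\{0\le a\le b\le T\}$. By (P4), the supremum defining $I$ is therefore attained with all $t_i\le T$.

\begin{proposition}[The Constant]\label{prop:I}
\begin{enumerate}
\item[(a)] $I_{\alpha,1}=I_{0,n}=\frac14$, $\ I_{2,n}=\frac13\bigl(1-\frac1{(n+1)^2}\bigr)$, and $I_{\infty,n}=\frac n{2(n+1)}$.
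\item[(b)] $\frac14\le I_{\alpha,n}\le I_{\infty,n}$. The second inequality is strict if $\alpha<\infty$ and $n\ge2$.
\item[(c)] $I_{\alpha,\infty}-\frac1n\le I_{\alpha,n}\le I_{\alpha,\infty}$.
\end{enumerate}
\end{proposition}
The proof is in Appendix \ref{app:I}.

\section{Optimal Bounds on Fairness Guarantees}

Throughout, let
\begin{equation}\label{eq:V}
c=\min\Bigl\{1,\frac1{2I\mu}\Bigr\},\qquad V(\alpha,\mu,n)=c-Ic^2\mu=\max_{0\le\beta\le1}(\beta-I\beta^2\mu).
\end{equation}
After normalization,
\[
\kappa(\alpha,\mu,n):=\frac{V(\alpha,\mu,n)}{\Wb}=
\begin{cases}
1-I\mu, & \mu\le1,\\
\mu-I\mu^2, & 1\le\mu\le \frac1{2I},\\
\frac1{4I}, & \mu\ge\frac1{2I}.
\end{cases}
\]
The two bounds of \cite{MNR} are $\kp(\mu,n)=\kappa(\infty,\mu,n)$ and $\ka(\mu)=\kappa(\infty,\mu,1)$.

\subsection{Upper Bound on Ex-post Fairness Guarantee}

\begin{theorem}[Upper Bound]\label{thm:upper}
For every $\alpha\in[0,\infty]$, $n\ge1$, and $\mu>0$, there is a joint distribution with mean total demand $\mu$ on which every informed policy has $\E U_\alpha\le V(\alpha,\mu,n)$.
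\end{theorem}

In the hard instance, demand follows a fixed sequence and stops at a random time. The next lemma supplies the stopping probabilities.

\begin{lemma}[Prefix Weights]\label{lem:prefix}
Fix weights $\Delta_1,\dots,\Delta_m>0$ with partial sums $t_k$, and rates $\rho_1\ge\dots\ge\rho_m>0$. Let $U^k(r)$ be the power mean of $r_1,\dots,r_k$ with weights $\Delta_1,\dots,\Delta_k$. Put
\[
q_k=\frac{t_k(\rho_k^\alpha-\rho_{k+1}^\alpha)}{U^k(\rho)^\alpha}\quad(\alpha<\infty),\qquad q_k=\Delta_k\quad(\alpha=\infty),
\]
where $\rho_{m+1}^\alpha$ is read as $0$. Then $q_k\ge0$, and for all $r\ge0$,
\begin{equation}\label{eq:prefix}
\sum_{k=1}^m q_kU^k(r)\le\sum_{i=1}^m\Delta_ir_i .
\end{equation}
Equality holds at $r=\rho$. If $0<\alpha<\infty$, it holds only for multiples of $\rho$.
\end{lemma}
\begin{proof}
For $\alpha=\infty$, use $U^k(r)\le r_k$, which is an equality at $\rho$. For $\alpha<\infty$, concavity and homogeneity give
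\[
U^k(r)\le\nabla U^k(\rho)\cdot r=\sum_{i\le k}\frac{\Delta_i}{t_k}\Bigl(\frac{U^k(\rho)}{\rho_i}\Bigr)^{\alpha}r_i ,
\]
with equality at $\rho$. Multiply by $q_k$ and sum over $k$. The coefficient of $r_i$ telescopes to $\Delta_i$.

Now let $0<\alpha<\infty$, and suppose \eqref{eq:prefix} is an equality. Since $q_m>0$, the last display is an equality for $k=m$. If $U^m(r)=0$, this forces $r=0$. Otherwise rescale $r$ so that $U^m(r)=U^m(\rho)$. Then $\sum_i\Delta_i\bigl[u(\rho_i)+u'(\rho_i)(r_i-\rho_i)-u(r_i)\bigr]=0$, and strict concavity of $u$ gives $r=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take a partition of a subinterval of $[0,T]$ that attains $I=L_n(g)$. Delete its empty intervals, and delete the last interval if its mean is zero. This leaves $0=t_0<\dots<t_m\le T$ with $m\le n$. Put
\[
\Delta_i=t_i-t_{i-1},\qquad \rho_i=M_g(t_{i-1},t_i).
\]
The rates $\rho_i$ are positive and decreasing, and $\sum_i\Delta_i\rho_i=I$. By (P1) and Lemma \ref{lem:g}, $U^k(\rho)=1-t_k$. Let $q_k$ be the weights from Lemma \ref{lem:prefix}.

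We first compute their sum. For $\lambda>0$, apply \eqref{eq:prefix} to the means of the profile $g(\lambda\,\cdot)$ on the same intervals. By Lemma \ref{lem:g} and (P3),
\[
\sum_kq_k(1-\lambda t_k)\le I/\lambda\qquad\text{for all }\lambda>0,
\]
with equality at $\lambda=1$. The two sides thus have the same value and the same derivative at $\lambda=1$. Therefore
\begin{equation}\label{eq:moments}
\sum_kq_kt_k=I,\qquad\sum_kq_k=2I .
\end{equation}

We now build the instance. In scenario $k\in[m]$, which has probability $c\mu q_k$, each agent $i\le k$ demands $\Delta_i/(cI)$ and the others demand nothing. With the remaining probability $1-2cI\mu\ge0$, there is no demand. By \eqref{eq:moments}, the mean total demand is $\mu$.

Fix a policy and its random seed, and let $r$ be its fill rates in scenario $m$. Scenarios $k$ and $m$ agree through agent $k$, so the welfare in scenario $k$ is $U^k(r)$. Feasibility in scenario $m$ says $\sum_i\Delta_ir_i\le cI$. By \eqref{eq:prefix},
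\[
\E U_\alpha\le1-2cI\mu+c\mu\cdot cI=c-Ic^2\mu+(1-c)(1-2cI\mu).
\]
The last product is zero by the definition of $c$.
\end{proof}

\subsection{Tapered Allocation Policy}

\begin{definition}[Tapered Allocation]
The \emph{tapered allocation} (TA) policy is the profile policy of $t\mapsto c\,g(cIt)$. That is, with $t_i=cID_i$, an agent with $d_i>0$ receives
\[
x_i=c\,d_i\,M_g(t_{i-1},t_i).
\]
\end{definition}

The rule is explicit. If $\alpha<\infty$ and $t_i\le T$, the proof of Lemma \ref{lem:g} gives
\[
r_i=c\,u^{-1}\Bigl(\frac{t_i\,u(1-t_i)-t_{i-1}\,u(1-t_{i-1})}{t_i-t_{i-1}}\Bigr).
\]
For the minimum fill rate it is $r_i=c(1-t_i)^+$. For harmonic welfare it is $r_i=c(1-t_{i-1})^+(1-t_i)^+$. While $t_i\le T$, each agent receives just enough to make the welfare equal $c-Ic^2D_i$ if no more demand arrives.

\subsection{Ex-post Fairness of the TA Policy}

\begin{theorem}[Optimal Guarantee from the Mean Alone]\label{thm:lower}
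For every $\alpha\in[0,\infty]$, $n\ge1$, and $\mu>0$, the TA policy is feasible and satisfies
\begin{equation}\label{eq:path}
U_\alpha\ge c-Ic^2D
\end{equation}
on every demand sequence. Its ex-post guarantee is $\kappa(\alpha,\mu,n)$, which is the best possible even among informed policies.
\end{theorem}
\begin{proof}
By (P3), its profile has load $\frac{c}{cI}\,L_n(g)=1$, so the policy is feasible. If $D>0$, then (P1) and Lemma \ref{lem:g} give $U_\alpha=c\,M_g(0,cID)\ge c(1-cID)$. If $D=0$, then $U_\alpha=1\ge c$. Taking expectations gives $\E U_\alpha\ge V(\alpha,\mu,n)$, which matches Theorem \ref{thm:upper}.
\end{proof}

\begin{remark}[Information and Robustness]
The proof of \eqref{eq:path} works for any $c\in(0,1]$, and with $I$ replaced by any larger number. Thus a misestimate of $\mu$ affects neither feasibility nor \eqref{eq:path}. Using $I_{\alpha,\infty}$ in place of $I$ gives a policy that does not need $n$. Throughout the range $\mu\le1/(2I)$ we have $c=1$, so the optimal policy does not depend on $\mu$ either.
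\end{remark}

\subsection{Comparison with PPA and the Value of Further Information}

PPA uses the fill rate $r_i=\min\{1,s_i/(d_i+\mu_{i+1})\}$, where $s_i$ is the remaining supply and $\mu_{i+1}=\E[D-D_i\mid d_1,\dots,d_i]$. Its ex-post guarantee is at least $\kp(\mu,n)$ for every $\alpha$ \cite[Theorem 2 and Corollary 1]{MNR}. That analysis cannot be improved.

\begin{proposition}[Exact Guarantee of PPA]\label{prop:ppa}
For all $\alpha$, $n$, and $\mu$, the ex-post guarantee of PPA equals $\kp(\mu,n)$. It is strictly smaller than $\kappa(\alpha,\mu,n)$ whenever $\alpha<\infty$ and $n\ge2$.
\end{proposition}
\begin{proof}
Let $J=I_{\infty,n}$ and $\gamma=\min\{1,1/(2J\mu)\}$. For $k\in[n]$, scenario $k$ has probability $\gamma\mu/(n+1)$, and in it exactly the first $k$ agents have positive demand. With the remaining probability $1-2J\gamma\mu$, there is no demand. The positive demand of agent $i<n$ is $\varepsilon^{n-i}$, and that of agent $n$ is chosen so that $\E D=\mu$.

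Let $\varepsilon\to0$. The positive demand of agent $n$ tends to $(n+1)/\gamma$, and every $s_i$ tends to $1$. Given $d_i>0$, the scenario is uniform on $\{i,\dots,n\}$, so $r_i\to\gamma\bigl(1-\frac i{n+1}\bigr)>0$. In scenario $k$, the weight $d_k/D$ tends to $1$, and agent $k$ has the smallest limiting rate. Hence, for every $\alpha$, the welfare in scenario $k$ tends to $\gamma\bigl(1-\frac k{n+1}\bigr)$. So
\[
\E U_\alpha\to1-2J\gamma\mu+J\gamma^2\mu=V(\infty,\mu,n).
\]
Strictness follows from Proposition \ref{prop:I}(b), since $V$ is strictly decreasing in $I$.
\end{proof}

A planner may know more about total demand than its mean, such as its variance or its whole distribution. Profile policies remain optimal.

\begin{theorem}[Further Information on Total Demand]\label{thm:law}
Let $S\subset[0,\infty)$ be finite, and let $\mathcal P$ be a nonempty convex set of distributions on $S$. For every $\alpha$ and $n$,
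\[
\inf_{\F:\ \mathrm{law}(D)\in\mathcal P}\ \sup_{\text{informed policies}}\E U_\alpha
=\max_{\varphi:\ L_n(\varphi)\le1}\ \inf_{F\in\mathcal P}\ \E_{D\sim F}\,M_\varphi(0,D).
\]
If $\alpha=\infty$, $n\ge|S|$, and $\mathcal P=\{F\}$, this value is $\widehat F(1)$, where $\widehat F$ is the least concave majorant on $[0,\infty)$ of the distribution function of $F$.
\end{theorem}

The proof is in Appendix \ref{app:law}. For example, if $D$ is equally likely to be $\frac12$ or $\frac32$ and $n\ge2$, the optimal guarantee on the minimum fill rate is $\frac34$, whereas $\kp(1,n)\le\frac23$.

\subsection{Ex-ante Fairness}

The optimal ex-ante guarantee is $\ka(\mu)$, and PPA attains it together with $\kp(\mu,n)$ \cite[Theorems 2 and 4]{MNR}. No other power mean allows such a result.

\begin{theorem}[Incompatibility for Finite $\alpha$]\label{thm:nobobw}
For every $\alpha\in[0,\infty)$ there is an $n_0$ with the following property. For all $n\ge n_0$ and $\mu\in(0,1]$, there is a joint distribution with mean total demand $\mu$ on which no informed policy satisfies both
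\[
\E U_\alpha\ge\kappa(\alpha,\mu,n)\qquad\text{and}\qquad\min_i\E r_i\ge\ka(\mu)=1-\mu/4 .
\]
\end{theorem}
\begin{proof}
Note that $\Wb=c=1$.

For $\alpha=0$, take $n_0=2$. Let the demands be $(1,0)$ with probability $\mu/5$, $(1,1)$ with probability $2\mu/5$, and zero otherwise. Let $x$ be the expected allocation to agent 1 given $d_1=1$. Then $1-\E U_0\ge\frac\mu5(1-x)+\frac\mu5$, so the first requirement forces $x\ge\frac34$. But then $1-\E r_2\ge\frac{2\mu}5x\ge\frac{3\mu}{10}>\frac\mu4$.

For $0<\alpha<\infty$, use the instance from Theorem \ref{thm:upper}. A policy that attains $V(\alpha,\mu,n)$ must almost surely have equality in \eqref{eq:prefix} and in $\sum_i\Delta_ir_i\le I$. By Lemma \ref{lem:prefix}, $r=\rho$ almost surely. Consequently
\begin{equation}\label{eq:loss}
1-\E r_i=\mu\,(1-\rho_i)\sum_{k\ge i}q_k .
\end{equation}
Lemmas \ref{lem:limit} and \ref{lem:gap} in Appendix \ref{app:nobobw} show that, for all large $n$, some agent $i$ has $(1-\rho_i)\sum_{k\ge i}q_k>\frac14$. This quantity does not depend on $\mu$.
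\end{proof}

Three agents already suffice for $\alpha=2$. There $I=\frac5{16}$, $t=(\frac14,\frac12,\frac34)$, $\rho=(\frac34,\frac38,\frac18)$, and $q=(\frac3{16},\frac14,\frac3{16})$. For agent 2, \eqref{eq:loss} equals $\frac{35}{128}\mu>\frac\mu4$.

We return to $\alpha=\infty$. Ex-ante optimality needs more information than $\mu$. To see this, let $\mu\le1$. If the demands are $(1,1)$ with probability $\mu/2$ and zero otherwise, ex-ante optimality forces the expected allocation to agent 1, given $d_1=1$, to be $\frac12$. The same decision gives $\E r_1=1-\mu/2$ when the demands are $(1,0)$ with probability $\mu$ and zero otherwise. However, conditional forecasts are not needed.

\begin{theorem}[Both Guarantees from Samples]\label{thm:samples}
Let $\alpha=\infty$. There is a policy that uses only $n$, $\mu$, and $N$ independent demand sequences drawn from $\F$, and whose ex-post and ex-ante guarantees are at least
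\[
\kp(\mu,n)-\varepsilon\quad\text{and}\quad\ka(\mu)-\varepsilon,\qquad\text{where }\ \varepsilon=\sqrt{8\ln(n+1)/N}.
\]
Here expectations are also taken over the samples.
\end{theorem}

The proof is in Appendix \ref{app:samples}. By comparison, the implementation of PPA discussed in \cite{MNR} draws fresh samples conditioned on each observed history.

\section{Numerical Values}

Table \ref{tab:values} evaluates the optimal guarantee as $n\to\infty$. By Proposition \ref{prop:I}(c), each listed guarantee also holds, up to rounding, for every finite $n$. The guarantee is smallest at $\mu=1$ and is constant for $\mu\ge2$. Here $\delta=\int_0^\infty e^{-y}(1+y)^{-1}dy\approx0.5963$.

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\toprule
$\alpha$ & $0$ & $1/2$ & $1$ & $2$ & $3$ & $\infty$\\
\midrule
$I_{\alpha,\infty}$ & $\frac14$ & $\frac{\ln3}4$ & $\frac\delta2$ & $\frac13$ & $\frac{3\pi}4-2$ & $\frac12$\\[2pt]
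Optimal (TA), $\mu=1$ & 0.750 & 0.725 & 0.702 & 0.667 & 0.644 & 0.500\\
Optimal (TA), $\mu\ge2$ & 1.000 & 0.910 & 0.838 & 0.750 & 0.702 & 0.500\\
PPA, $\mu\ge1$ & 0.500 & 0.500 & 0.500 & 0.500 & 0.500 & 0.500\\
\bottomrule
\end{tabular}
\caption{Ex-post guarantees as $n\to\infty$.}\label{tab:values}
\end{table}

\section{Concluding Remarks and Future Directions}

\subsection{Summary}
For every weighted power mean, the optimal ex-post guarantee is determined by the load of a single curve, and a policy that follows this curve attains it from the mean demand alone. Further information matters for ex-ante fairness. Even with full information, the two optimal guarantees are always compatible only for the minimum fill rate.

\subsection{Future Directions}
Theorem \ref{thm:nobobw} covers $\mu\le1$ and large $n$. We have not determined all triples $(\alpha,\mu,n)$ at which the two guarantees conflict, nor the exact trade-off between them. It would also be interesting to know whether the $\log n$ in Theorem \ref{thm:samples} is necessary, and how much the guarantees improve when demands are independent.

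\begin{thebibliography}{99}\small
\bibitem{ABPST} B. Acciaio, M. Beiglb\"ock, F. Penkner, W. Schachermayer, J. Temme. A trajectorial interpretation of Doob's martingale inequalities. \emph{Annals of Applied Probability} 23, 2013.
\bibitem{AJSWW} I. Averbakh, H. Jiang, S. Samaranayake, A. Wang, J. Wu. Promoting fair online resource allocation with indivisible units. arXiv:2605.03436, 2026.
\bibitem{CFKMMM} V. Carrasco, V. Farinha Luz, N. Kos, M. Messner, P. Monteiro, H. Moreira. Optimal selling mechanisms under moment conditions. \emph{Journal of Economic Theory} 177, 2018.
\bibitem{CBL} N. Cesa-Bianchi, G. Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem{DFM} P. D\"utting, M. Feldman, M. Molina. Fair prophets. arXiv:2609.21826, 2026.
\bibitem{EFKT} R. El-Yaniv, A. Fiat, R. Karp, G. Turpin. Optimal search and one-way trading online algorithms. \emph{Algorithmica} 30, 2001.
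\bibitem{Fan} K. Fan. Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39, 1953.
\bibitem{FS} Y. Freund, R. Schapire. Adaptive game playing using multiplicative weights. \emph{Games and Economic Behavior} 29, 1999.
\bibitem{GIS} H. Gao, S. Iravani, S. Sinclair. Sequential fair allocation and routing in nonprofit operations. arXiv:2606.19278, 2026.
\bibitem{HMP} D. Halpern, A. Manohara, A. Psomas. Prophet inequalities beyond utilitarian social welfare. arXiv:2609.25424, 2026.
\bibitem{HK} T. Hill, D. Kennedy. Optimal stopping problems with generalized objective functions. \emph{Journal of Applied Probability} 27, 1990.
\bibitem{LIS} R. Lien, S. Iravani, K. Smilowitz. Sequential resource allocation for nonprofit operations. \emph{Operations Research} 62, 2014.
\bibitem{MMS} W. Ma, C. MacRury, C. Stein. Forward-backward contention resolution schemes for fair rationing. arXiv:2502.09521, 2025.
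\bibitem{MNR} V. Manshadi, R. Niazadeh, S. Rodilitz. Fair dynamic rationing. \emph{Management Science} 69, 2023. arXiv:2102.01240.
\bibitem{Myerson} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6, 1981.
\bibitem{SJBY} S. Sinclair, G. Jain, S. Banerjee, C. Yu. Sequential fair allocation of limited resources under stochastic demands. arXiv:2011.14382, 2020.
\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:I} and the Values in Table \ref{tab:values}}\label{app:I}

Consider $0=t_0\le\dots\le t_n\le T$. Put $\Delta_i=t_i-t_{i-1}$ and $\Delta_{n+1}=1-t_n$, so that $\sum_{i=1}^{n+1}\Delta_i=1$.

(a) Since $T\ge\frac12$, we have $I_{\alpha,1}=\max_{t\le T}t(1-t)=\frac14$. For $\alpha=0$, $\psi_g$ is the integral of $g$, and $\int_0^{1/2}(1-2t)\,dt=\frac14$. For $\alpha=\infty$, the sum defining the load is
\begin{equation}\label{eq:squares}
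\sum_{i=1}^n\Delta_i(1-t_i)=\frac12\Bigl(1-\sum_{i=1}^{n+1}\Delta_i^2\Bigr).
\end{equation}
For $\alpha=2$, we have $M_g(a,b)=(1-a)(1-b)$, so $3\psi_g(a,b)=(1-a)^3-(1-b)^3-(b-a)^3$. The sum is then $\frac13\bigl(1-\sum_{i=1}^{n+1}\Delta_i^3\bigr)$. Both expressions are maximized exactly when all $\Delta_i$ equal $\frac1{n+1}$.

(b) The load is nondecreasing in $n$, which gives the lower bound. Since $g$ is decreasing, $M_g(t_{i-1},t_i)\le M_g(0,t_i)=1-t_i$ on each nonempty interval. So the sum is at most \eqref{eq:squares}, which is at most $I_{\infty,n}$. Equality in the second step requires $t_i=i/(n+1)$. In that case the first step is strict for $i=2$ when $\alpha<\infty$. The supremum is attained, so the claim follows.

(c) The upper bound is (P2). For the lower bound, $t_i=iT/n$ gives a sum of at least $\frac Tn\sum_{i=1}^ng(t_i)\ge\int_0^Tg-\frac Tn$. \qed

\smallskip
The remaining entries of the first row of Table \ref{tab:values}, for $\alpha=\frac12,1,3$, are
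\[
\int_0^{2/3}\frac{(1-3t/2)^2}{1-t}\,dt=\frac{\ln3}4,\qquad
\int_0^\infty\frac{e^{-y}\,dy}{(1+y)^3}=\frac\delta2,\qquad
\int_0^1\frac{(1-t)^2}{\sqrt{1-t^2}}\,dt=\frac{3\pi}4-2 .
\]

\section{Proof of Theorem \ref{thm:law}}\label{app:law}

Here and in Appendix \ref{app:samples} we use the following minimax theorem \cite{Fan}. Let $X$ be compact and convex, and let $Y$ be convex. If a real function $\Phi(x,y)$ is continuous and concave in $x$ and convex in $y$, then $\max_x\inf_y\Phi=\inf_y\max_x\Phi$.

Let $v$ be the left side of the theorem. By (P1), the right side is at most $v$. We construct a profile that attains $v$.

\head{Step 1: one policy for all distributions}
Let $\Omega$ be the finite set of demand sequences whose partial sums all lie in $S\cup\{0\}$. The deterministic online policies on $\Omega$ form a polytope, and by concavity randomization does not help. The distributions on $\Omega$ with $\mathrm{law}(D)\in\mathcal P$ form a convex set. By the minimax theorem, a single policy $\pi$ has $\E U_\alpha\ge v$ under all of them.

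For $\tau\in S$, let $\gamma(\tau)$ be the least welfare of $\pi$ on a sequence in $\Omega$ with total $\tau$. Placing the mass of each $\tau$ on a minimizing sequence shows that $\E_F\gamma(D)\ge v$ for all $F\in\mathcal P$.

\head{Step 2: a profile that dominates $\gamma$}
Start with $\tau_0=0$ and $z_0=1$. Suppose $\varphi$ has been defined on $(0,\tau_j]$. Let $z_{j+1}$ be the least $z\in[0,z_j]$ such that continuing $\varphi$ with the constant $z$ gives
\[
M_\varphi(0,\tau)\ge\gamma(\tau)\qquad\text{for all }\tau\in S\text{ with }\tau>\tau_j .
\]
It exists because $z=z_j$ qualifies and $M_\varphi(0,\tau)$ is continuous in $z$. If $z_{j+1}=0$, continue $\varphi$ by zero and stop. Otherwise, minimality gives equality at some $\tau_{j+1}>\tau_j$ in $S$. Set $\varphi=z_{j+1}$ on $(\tau_j,\tau_{j+1}]$ and repeat.

The result is a step profile with jumps only at $\tau_1<\dots<\tau_K$, where $K\le|S|$. It satisfies $M_\varphi(0,\cdot)\ge\gamma$ on $S$, with equality at $\tau_1,\dots,\tau_K$. It remains to show $L_n(\varphi)\le1$, which is trivial if $K=0$.

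\head{Step 3: reduction to the jump points}
By (P4), we may assume that all $t_i\le\tau_K$. We claim that we may further take all $t_i\in\{\tau_0,\dots,\tau_K\}$.

For $\alpha=\infty$, discard the indices $i\ge1$ with $t_i=0$. The sum is $\sum_it_i\bigl(\varphi(t_i)-\varphi(t_{i+1})\bigr)$, where $\varphi(t_{n+1})$ is read as $0$. Moving each $t_i$ to the right end of its step does not decrease it.

For $\alpha<\infty$, confine each $t_i$ to an interval $[\tau_{j-1},\tau_j]$ that contains it. With the ordering constraints, this defines a polytope whose vertices have coordinates in $\{\tau_0,\dots,\tau_K\}$. On this polytope, $\int_{t_{i-1}}^{t_i}u(\varphi)$ is affine. So $\psi_\varphi(t_{i-1},t_i)$ is the perspective of the convex function $u^{-1}$ composed with an affine map. The sum is therefore convex, and it is maximized at a vertex.

\head{Step 4: the load}
Take such a partition and delete its empty intervals. Let $\Delta_i$ be the lengths of the remaining intervals and $\rho_i$ the means of $\varphi$ on them. The sequence $(\Delta_i)$ and all its prefixes, padded with zeros, lie in $\Omega$. Hence the fill rates $r$ of $\pi$ on this sequence satisfy $U^k(r)\ge\gamma(t_k)=U^k(\rho)$ for all $k$. By Lemma \ref{lem:prefix},
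\[
\sum_i\Delta_i\rho_i=\sum_kq_kU^k(\rho)\le\sum_kq_kU^k(r)\le\sum_i\Delta_ir_i\le1 .
\]
This proves the first statement.

Finally, let $\alpha=\infty$ and $n\ge|S|$. Every profile has $L_n(\varphi)\le\int\varphi$, and the optimal profile just constructed has $L_n(\varphi)=\int\varphi$. So we may maximize subject to $\int\varphi\le1$. These profiles are the functions $\varphi(t)=\Pr[Y\ge t]$ with $Y\ge0$ and $\E Y\le1$. The objective is $\E F(Y)$, whose maximum is $\widehat F(1)$. \qed

\section{Missing Proofs for Theorem \ref{thm:nobobw}}\label{app:nobobw}

Fix $0<\alpha<\infty$. With $y$ and $z$ as in \eqref{eq:g}, put $h=z^\alpha$, regarded as a function of $t$. From $dz/dy=-z^\alpha$ and $z^{1-\alpha}=1+(\alpha-1)y$ we obtain
\begin{equation}\label{eq:derivs}
-g'=h\,(2+\alpha y),\qquad -\frac{h'}h=\frac{\alpha}{(1-t)\bigl(1+(\alpha-2)t\bigr)} .
\end{equation}
For $\sigma\in(0,T)$, define
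\[
Q(\sigma)=g(\sigma)+\sigma h(\sigma)-\int_\sigma^Th(t)\,dt .
\]

\begin{lemma}\label{lem:limit}
Fix $\sigma\in(0,T)$. For each $n$, take $t_k,\rho_k,q_k$ from the proof of Theorem \ref{thm:upper}. For large $n$ there is a first index $i$ with $t_i\ge\sigma$. As $n\to\infty$, we have $\rho_i\to g(\sigma)$ and $\liminf\sum_{k\ge i}q_k\ge Q(\sigma)$.
\end{lemma}
\begin{proof}
Suppose a fixed interval $(a,b)\subset(0,T)$ contains no $t_k$. Then it lies either inside one interval of the partition or beyond $t_m$. In both cases (P2) gives
\[
I_{\alpha,n}\le I_{\alpha,\infty}-\Bigl(\int_a^bg-\psi_g(a,b)\Bigr).
\]
The term in parentheses is positive, because $\alpha>0$ and $g$ is not constant on $(a,b)$. By Proposition \ref{prop:I}(c), this is impossible for large $n$. So the mesh of $\{t_0,\dots,t_m,T\}$ tends to zero, and $\rho_i\to g(\sigma)$.

Write $\rho_k=g(\xi_k)$ with $\xi_k\in[t_{k-1},t_k]$, and let $p(t)=t(1-t)^{-\alpha}$. For $k<m$,
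\[
q_k=p(t_k)\bigl(g(\xi_k)^\alpha-g(\xi_{k+1})^\alpha\bigr),\qquad t_k\in[\xi_k,\xi_{k+1}].
\]
For fixed $\sigma'\in(\sigma,T)$, the sum of these terms over $t_k\in[\sigma,\sigma']$ is a Riemann--Stieltjes sum, and it converges to $\int_\sigma^{\sigma'}p\,d(-g^\alpha)$. All $q_k$ are nonnegative, so letting $\sigma'\uparrow T$ gives $\liminf\sum_{k\ge i}q_k\ge\int_\sigma^Tp\,d(-g^\alpha)$.

Now integrate by parts. We have $pg^\alpha=th$, which tends to $0$ at $T$. By \eqref{eq:derivs}, $p'g^\alpha=h(1+\alpha y)=-g'-h$. The integral therefore equals $Q(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is a $\sigma\in(0,T)$ with $(1-g(\sigma))\,Q(\sigma)>\frac14$.
\end{lemma}
\begin{proof}
If $(T-t)(-h'/h)\ge\theta>0$ on $[\sigma,T)$, then $h(t)\le h(\sigma)\bigl(\frac{T-t}{T-\sigma}\bigr)^\theta$ there. Hence
\begin{equation}\label{eq:tail}
\int_\sigma^Th\le\frac{(T-\sigma)\,h(\sigma)}{1+\theta}.
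\end{equation}

\emph{Case $\alpha\ge2$.} Put $\beta=\alpha-1\ge1$, and choose $\sigma$ with $g(\sigma)=\frac12$. By \eqref{eq:derivs} we may take $\theta=\alpha/\beta$. Then \eqref{eq:tail} gives $Q(\sigma)>g(\sigma)=\frac12$, provided that $\sigma>\beta/(3\beta+1)$. It thus suffices to show $g\bigl(\beta/(3\beta+1)\bigr)>\frac12$. By \eqref{eq:g}, this is the inequality
\[
(1+x)^\beta>1+\beta\cdot\frac{\beta}{2\beta+1},\qquad\text{where }x=\frac{\beta+1}{3\beta+1}.
\]
For $\beta\le2$ it follows from $(1+x)^\beta\ge1+\beta x$ and $x\ge\frac37>\frac25\ge\frac\beta{2\beta+1}$. For $\beta\ge2$, Taylor's theorem gives $(1+x)^\beta\ge1+\beta\bigl[x+\frac{\beta-1}2x^2\bigr]$. If $2\le\beta\le4$, then $x\ge\frac5{13}$, and the bracket is at least $\frac{155}{338}>\frac49\ge\frac\beta{2\beta+1}$. If $\beta\ge4$, then $x>\frac13$, and the bracket exceeds $\frac12>\frac\beta{2\beta+1}$.

\emph{Case $\alpha\le2$.} Take $\sigma=\frac25$, so that $y=\frac23$, $g=\frac35z$, and $h=3z/(1+2\alpha)$. By \eqref{eq:derivs}, we may take $\theta=\frac53\alpha T$ if $\alpha\le1$, and $\theta=5\alpha/(1+2\alpha)$ if $1\le\alpha\le2$. Then \eqref{eq:tail} gives $Q(\sigma)\ge zB(\alpha)$, where
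\[
B(\alpha)=\frac35+\frac6{5(1+2\alpha)}-
\begin{cases}\dfrac9{10(3+\alpha)},&\alpha\le1,\\[8pt]\dfrac9{5(1+7\alpha)},&1\le\alpha\le2.\end{cases}
\]
Differentiation shows that $B$ is decreasing on $[0,2]$. Since $\log z=-\int_0^{2/3}\frac{ds}{1+(\alpha-1)s}$, the number $z$ is increasing in $\alpha$. At $\alpha=0,\frac12,1,2$ it equals $\frac13,\frac49,e^{-2/3},\frac35$, and $e^{-2/3}>\frac12$.

We have $(1-g(\sigma))Q(\sigma)\ge A(z)B(\alpha)$, where $A(z)=z(1-\frac35z)$ is increasing for $z\le\frac35$. On the three ranges $\alpha\in(0,\frac12]$, $[\frac12,1]$, and $[1,2]$, the product is at least
\[
A(\tfrac13)B(\tfrac12)=\tfrac4{15}\cdot\tfrac{33}{35}=\tfrac{44}{175},\qquad
A(\tfrac49)B(1)=\tfrac{44}{135}\cdot\tfrac{31}{40}=\tfrac{341}{1350},\qquad
A(\tfrac12)B(2)=\tfrac7{20}\cdot\tfrac{18}{25}=\tfrac{63}{250},
\]
respectively. Each exceeds $\frac14$.
\end{proof}

\section{Proof of Theorem \ref{thm:samples}}\label{app:samples}

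We first construct, for each weighting of the $n+1$ objectives, a policy that meets the weighted target knowing only $\mu$. The samples are then used only to choose the weights.

\head{Step 1: the potential}
Let $b=\min\{1,2/\mu\}\le2\Wb$ and $a_k=\frac k{2(k+1)}$. For $k\ge1$, $f\in[0,b]$, and $\xi\in[0,\infty)$, put
\[
H_k(f,\xi)=\max_{0\le\beta\le f}(\beta-a_k\beta^2\xi).
\]
Also put $H_k(f,\infty)=0$ for $k\ge1$, and $H_0(f,\xi)=f$. We use the conventions $0/0=0$ and $m/0=\infty$ for $m>0$.

The function $H_k$ is nondecreasing in $f$ and nonincreasing in $\xi$. The function $H_k(f,m/s)$ is convex in $m\ge0$. For fixed $m$, it is continuous and concave in $(f,s)$, because $\beta^2/s$ is jointly convex. The maximizer in \eqref{eq:V} is at most $b$, so our targets are
\[
v_0:=\kp\Wb=H_n(b,\mu),\qquad v_1=\dots=v_n:=\ka\Wb=H_1(b,\mu).
\]

We need the following inequality, which is essentially the inductive step of \cite[Lemma 1]{MNR}. For $k\ge1$,
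\begin{equation}\label{eq:step}
H_{k-1}(\min\{f,1/\xi\},\xi)\ge H_k(f,\xi).
\end{equation}
It is immediate for $\xi\in\{0,\infty\}$. Otherwise, consider any $\beta\le f$. If $\beta\le1/\xi$, the same $\beta$ is available on the left, and $a_{k-1}\le a_k$. If $\beta>1/\xi$, then $\beta-a_k\beta^2\xi\le1/(4a_k\xi)=(1-a_{k-1})/\xi$, which is the value of the choice $1/\xi$ on the left.

\head{Step 2: a policy for given weights}
Fix a probability vector $w=(w_0,\dots,w_n)$. For $i\in[n+1]$, define
\[
P_i(f,\xi)=w_0H_{n+1-i}(f,\xi)+\Bigl(\sum_{j=i}^nw_j\Bigr)H_1(b,\xi).
\]
The function $P_1(b,\cdot)$ is convex and nonincreasing. So there is a $\lambda\ge0$ such that $m=\mu$ minimizes $P_1(b,m)+\lambda m$. Put
\[
J_i(f,s)=\inf_{m\ge0}\bigl\{P_i(f,m/s)+\lambda m\bigr\}.
\]
Then $J_1(b,1)=w\cdot v+\lambda\mu$ and $J_{n+1}(f,s)=w_0f$.

The policy $\pi_w$ starts in the state $(f,s)=(b,1)$. When agent $i$ demands $d$, it chooses $r\in[0,b]$ with $rd\le s$ to maximize $w_ir+J_{i+1}(\min\{f,r\},s-rd)$. It allocates $rd$ and moves to the state $(\min\{f,r\},s-rd)$. We claim that this choice satisfies
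\begin{equation}\label{eq:drift}
w_ir+\lambda d+J_{i+1}(\min\{f,r\},s-rd)\ge J_i(f,s).
\end{equation}
The function
\[
\Phi(r,m)=w_ir+P_{i+1}\Bigl(\min\{f,r\},\frac m{s-rd}\Bigr)+\lambda(d+m)
\]
is continuous and concave in $r$ and convex in $m$. By the minimax theorem, it suffices to find, for each $m$, a feasible $r$ with $\Phi(r,m)\ge J_i(f,s)$.

Take the choice that PPA would make with forecast $m$, capped at $b$: let $\xi=(d+m)/s$ and $r=\min\{b,1/\xi\}$. Then $rd\le s$ and $m/(s-rd)\le\xi$. By \eqref{eq:step} with $k=1$, we have $r\ge H_1(b,\xi)$. Using \eqref{eq:step} again with $k=n+1-i$ gives
\[
\Phi(r,m)\ge P_i(f,\xi)+\lambda(d+m)\ge J_i(f,s).
\]
This proves \eqref{eq:drift}.

Let $Z_i\in[0,b]$ be the rate chosen for agent $i$, and let $Z_0=\min_{i\in[n]}Z_i$. Then $r_i\ge Z_i$ and $U_\infty\ge Z_0$. Summing \eqref{eq:drift} over the agents gives $w\cdot Z+\lambda D\ge w\cdot v+\lambda\mu$ on every demand sequence. Hence, under $\pi_w$,
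\begin{equation}\label{eq:weighted}
\E\bigl[w\cdot(Z-v)\bigr]\ge0 .
\end{equation}

\head{Step 3: learning the weights}
For $t=1,\dots,N$, choose $w^t$ by the exponential weights algorithm. Simulate $\pi_{w^t}$ on the $t$th sample to obtain $Z^t$, and report the loss vector $\ell^t=Z^t-v\in[-b,b]^{n+1}$. For every sequence of losses in this range, exponential weights with a suitable learning rate satisfies \cite[Theorem 2.2]{CBL}
\[
\sum_tw^t\cdot\ell^t\le\min_j\sum_t\ell^t_j+b\sqrt{2N\ln(n+1)} .
\]
The vector $w^t$ depends only on the earlier samples. By \eqref{eq:weighted}, the left side has nonnegative expectation. Thus, for every $j\in\{0,\dots,n\}$,
\[
\frac1N\sum_t\E Z^t_j\ge v_j-b\sqrt{2\ln(n+1)/N}\ge v_j-\varepsilon\Wb .
\]
On the real demand sequence, run $\pi_{w^t}$ for a uniformly random $t$. Given $w^t$, the real sequence has the same distribution as the $t$th sample. So the expectation of $Z_j$ equals the left side of the last display. The case $j=0$ is the ex-post guarantee, and the cases $j\ge1$ give the ex-ante guarantee. \qed

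\end{document}
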